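\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erf}{\operatorname{erf}}
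\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\varep}{\varepsilon}
\newcommand{\tTheta}{\tilde{\Theta}}
\newcommand{\tvartheta}{\tilde{\vartheta}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\varphif}{\varphi_{\mathrm{f}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[Harmonic Maass forms and real quadratic fields]{A Short Construction of Harmonic Maass Forms Associated to Real Quadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Charollois and Li on harmonic Maass preimages of Hecke's weight one theta series for real quadratic fields. The denominator in their theorem is replaced by the absolute constant $24$. The main step is to add a Niemeier lattice and let a reflection cancel one of the two non-holomorphic terms of an indefinite theta function.
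\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Newforms of weight one correspond to Artin representations \cite{DS74}, so their analytic invariants often carry information about number fields. Some of the oldest examples are due to Hecke \cite{Hecke26}. Take a real quadratic field $F \subset \Rb$, with discriminant $D$, conjugation $\lambda \mapsto \lambda'$ and fundamental unit $\varep_F > 1$. An odd ray class group character $\varphi$ of conductor $\mf \cdot \infty_1$, with $\Nm(\mf) = M$, gives the cusp form
$$
f_\varphi(\tau) := \sum_{\bfrak \subset \Oc_F} \varphi(\bfrak) q^{\Nm(\bfrak)} \in S_{1, \chi}(\Gamma_0(DM)), \qquad \chi = \chi_D \cdot \varphi|_{\Qb}.
$$
Here $\tau = u + iv$ lies in the upper half plane $\Hc$ and $q = e^{2\pi i \tau}$.

By work of Bruinier and Funke \cite{BF04}, every cusp form of weight one is the image of a harmonic Maass form of weight one under $\xi_1 := 2iv \overline{\partial/\partial \overline{\tau}}$. The Fourier coefficients of the holomorphic part of a well chosen preimage are expected to be linear combinations of logarithms of algebraic numbers. For theta series of imaginary quadratic fields, this was established in \cite{KRY99, DL15, Ehlen17, Viazovska19}. For $f_\varphi$, Li made a precise conjecture in \cite{Li16}, and Charollois and Li proved it up to a denominator in \cite{CL20}.

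Their proof deforms Hecke's theta integral and corrects the resulting boundary term by a mixed mock modular form. Most of the work goes into this correction. It uses a non-Schwartz function whose Fourier transform is found through distributions, Poisson summation for a discontinuous sum, an average over cosets in $\SL_2(\Zb)$, and Galois descent. Li and Schwagenscheidt \cite{LS22} later improved the denominator by another method, based on regularized theta lifts and Serre duality.

In this paper, we will prove the theorem of Charollois and Li without any of these tools, and with a smaller denominator. The full statements are Theorems \ref{thm:Main} and \ref{thm:Main_sc}. For class number one, the result reads as follows.

\begin{thm}
\label{thm:intro}
Suppose that $F$ has class number $1$, and let $\Zb[\varphi]$ be the ring generated by the values of $\varphi$. There is a harmonic Maass form $\tf_\varphi \in H_{1, \overline{\chi}}(\Gamma_0(DM))$ with $\xi_1 \tf_\varphi = f_\varphi$, whose holomorphic part $\sum_n c^+_\varphi(n) q^n$ satisfies
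\begin{equation}
\label{eq:intro}
c^+_\varphi(n) - \frac{1}{2} \sum_{\substack{(\lambda) \subset \Oc_F \\ \Nm((\lambda)) = n}} \left( \overline{\varphi}(\lambda) - \overline{\varphi}(\lambda') \right) \log \left| \frac{\lambda}{\lambda'} \right| \in \frac{1}{24} \Zb[\varphi] \cdot \log \varep_F
\end{equation}
for all $n \in \Zb$.
\end{thm}

\begin{rmk}
Theorems 1.1 and 6.5 of \cite{CL20} assert this with $24$ replaced by some divisor of $48 M^3 \phi(2M)$, where $\phi(N) = [\SL_2(\Zb) : \Gamma_0(N)]$. A footnote in the introduction of \cite{LS22} corrects $M^3$ to $DM^2$, and Theorem 1.7 there gives the denominator $96 \gcd(DM, 4)$. Since $24$ divides all three numbers, we obtain each of these statements, including the original one.
\end{rmk}

The idea is as follows. Zwegers' theta function \cite{Zwegers02} for a lattice of signature $(p, 1)$ depends on two vectors of negative norm. It consists of a $q$-series with integer coefficients and one non-holomorphic term for each vector. We need a modular form with only \textit{one} such term. If the second vector is a lattice vector $\alpha$ with $Q(\alpha) = -1$, then the reflection in $\alpha$ shows that its term is zero. A binary lattice need not contain such an $\alpha$, but its sum with a Niemeier lattice does. The price is that the remaining term is multiplied by the theta series of the Niemeier lattice. Two of these series differ by $24\Delta$, so a subtraction and a division remove the factor. Integrating the quotient over the first vector gives the harmonic Maass form.

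Several ingredients are borrowed. The use of two Niemeier lattices and $24\Delta$ is Borcherds' embedding trick \cite[Lemma 8.1]{Borcherds98}, which he introduced to create isotropic vectors. A related enlargement of the lattice, with division by a power of $\eta$, underlies \cite{LS22}. We prove the modularity of Zwegers' function by integrating a theta kernel along a path, following Funke and Kudla \cite{FK17}. That a symmetry of the lattice can kill a boundary term is known from examples, such as Cohen's Maass form in \cite[\textsection 3]{LR23}. The idea of obtaining the logarithms from an integral over one period of the geodesic comes from \cite{CL20}. What appears to be new is the use of the embedding trick to produce the required reflection for every lattice.

The paper is organized as follows. Section \ref{sec:theta} contains the notation and two lemmas on indefinite theta functions. In Section \ref{sec:tTheta}, we construct the modular form with a single non-holomorphic term. We integrate it in Section \ref{sec:integral} to prove the vector-valued theorem. The last section deduces the scalar-valued theorem and works out an example. No result of \cite{CL20} or \cite{LS22} is used in the proofs.

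\section{Theta Functions of Signature $(p, 1)$.}
\label{sec:theta}

In this section, we will fix notation and prove what we need about indefinite theta functions. Throughout, $\ebf(x) := e^{2\pi i x}$, $q^n := \ebf(n\tau)$ and $\sgn(0) := 0$.

\subsection{Weil representation and automorphic forms.}
Let $(P, Q)$ be an even lattice of even rank and signature $(b^+, b^-)$, with bilinear form normalized by $(X, X) = 2Q(X)$. We write $P^*$ for its dual, $-P$ for $(P, -Q)$, and $\ef_X \in \Cb[P^*/P]$ for the basis vector attached to $X + P$. The generators $T = \smat{1}{1}{0}{1}$ and $S = \smat{0}{-1}{1}{0}$ of $\SL_2(\Zb)$ act in the Weil representation $\rho_P$ by
$$
\rho_P(T) \ef_h = \ebf(Q(h)) \ef_h, \qquad
\rho_P(S) \ef_h = \frac{\ebf((b^- - b^+)/8)}{\sqrt{|P^*/P|}} \sum_{\beta \in P^*/P} \ebf(-(h, \beta)) \ef_\beta.
$$
Let $\Ac_{k, \rho_P}$ be the space of functions $f = \sum_h f_h \ef_h$ on $\Hc$ such that
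$$
f(\gamma \tau) = (c\tau + d)^k \rho_P(\gamma) f(\tau) \quad \text{for all } \gamma = \smat{a}{b}{c}{d} \in \SL_2(\Zb).
$$
A smooth $f \in \Ac_{1, \rho_P}$ is a \textit{harmonic Maass form} if it has at most linear exponential growth at the cusp and $\xi_1 f$ is a holomorphic cusp form. It is then killed by the elliptic operator $\xi_1 \circ \xi_1$, hence real-analytic. We denote the space of these forms by $H_{1, \rho_P}$. The space $H_{1, \chi}(\Gamma_0(N))$ is defined in the same way, with conditions at every cusp.

With $\Gamma(0, y) := \int_y^\infty e^{-x} \frac{dx}{x}$, differentiation gives
\begin{equation}
\label{eq:xi}
\xi_1 \left( - \Gamma(0, 4\pi n v) q^{-n} \right) = q^n, \qquad n > 0.
\end{equation}
The holomorphic part of a harmonic Maass form is the $q$-series that remains when the terms of this shape are removed from its Fourier expansion.

\subsection{Indefinite theta functions.}
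Suppose that $P$ has signature $(p, 1)$ with $p$ odd. Set $\Dc_P := \{ z \in P \otimes \Rb : (z, z) = -1 \}$ and fix a Euclidean norm on $P \otimes \Rb$. For $z \in \Dc_P$, the form $Q(X) + (X, z)^2$ is positive definite. So for each compact $C \subset \Dc_P$ there is a $\delta > 0$ with
\begin{equation}
\label{eq:majorant}
Q(X) + (X, z)^2 \ge \delta \|X\|^2 \quad \text{for all } X \in P^*, \; z \in C.
\end{equation}
Our analytic input is the transformation law of Siegel's theta function, a consequence of Poisson summation. It says that for $z \in \Dc_P$ and $w \in z^\perp$,
\begin{equation}
\label{eq:Siegel}
\Theta_P(\tau; z, w) := \sqrt{2v} \sum_{X \in P^*} (X, w) e^{-2\pi v (X, z)^2} q^{Q(X)} \ef_X \in \Ac_{(p+1)/2, \rho_P}.
\end{equation}
This is \cite[Theorem 4.1]{Borcherds98} for a polynomial of degree $(1, 0)$.

Let $\erf(x) := \frac{2}{\sqrt{\pi}} \int_0^x e^{-s^2} ds$ and $\erfc := 1 - \erf$. For $y, z \in \Dc_P$ with $(y, z) < 0$, define
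\begin{align*}
Z_P(\tau; z, y) &:= \sum_{X \in P^*} \big( \sgn (X, z) - \sgn (X, y) \big) q^{Q(X)} \ef_X, \\
R_P(\tau; z) &:= \sum_{X \in P^*} \sgn (X, z) \erfc \big( \sqrt{2\pi v} \, |(X, z)| \big) q^{Q(X)} \ef_X.
\end{align*}
The next lemma is due to Zwegers \cite[Chapter 2]{Zwegers02}. We include a proof.

\begin{lemma}
\label{lemma:Zwegers}
Both series converge absolutely and locally uniformly on $\Hc$. The series $Z_P$ has integer coefficients and only positive exponents, and
\begin{equation}
\label{eq:Zwegers}
Z_P(\tau; z, y) - R_P(\tau; z) + R_P(\tau; y) \in \Ac_{(p+1)/2, \rho_P}.
\end{equation}
\end{lemma}

\begin{proof}
Since $(y, z) < 0$, we can rescale the vectors $(1 - s) y + s z$ for $0 \le s \le 1$ to get a smooth path $z(s)$ in $\Dc_P$ from $y$ to $z$. Choose $\delta$ as in \eqref{eq:majorant} for a compact set containing this path. If $\sgn (X, z) \neq \sgn (X, y)$, then $X \neq 0$ and $(X, z(s)) = 0$ for some $s$. Hence $Q(X) \ge \delta \|X\|^2 > 0$, which proves the claims about $Z_P$. As $\erfc(x) \le e^{-x^2}$ for $x \ge 0$, the terms of $R_P$ are bounded by $e^{-2\pi \delta v \|X\|^2}$.

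We have $\erf(x) = \sgn(x) - \sgn(x) \erfc(|x|)$ and
$$
\frac{d}{ds} \erf \big( \sqrt{2\pi v} \, (X, z(s)) \big) = 2 \sqrt{2v} \, (X, \dot{z}(s)) \, e^{-2\pi v (X, z(s))^2}.
$$
So the function in \eqref{eq:Zwegers} equals $2 \int_0^1 \Theta_P(\tau; z(s), \dot{z}(s)) ds$, where \eqref{eq:majorant} justifies integrating term by term. Since $\dot{z}(s) \perp z(s)$, the lemma follows from \eqref{eq:Siegel}.
\end{proof}

\begin{lemma}
\label{lemma:root}
If $\alpha \in P$ and $Q(\alpha) = -1$, then $R_P(\tau; \alpha/\sqrt{2}) = 0$.
\end{lemma}

\begin{proof}
The reflection $X \mapsto X + (X, \alpha) \alpha$ preserves $Q$ and changes the sign of $(X, \alpha)$. It maps each coset of $P$ in $P^*$ to itself, because $(X, \alpha) \in \Zb$. Therefore the series equals its own negative.
\end{proof}

\subsection{Lattices in a real quadratic field.}
\label{subsec:lattice}
Let $Q = \Nm/B$ with $B \in \Qb^\times$ of either sign, and let $L \subset F$ be a lattice of rank $2$ with $Q(L) \subset \Zb$. Fix a unit $\varep > 1$ of norm $1$ such that $(\varep - 1) L^* \subset L$. Then $\Gamma_\varep := \varep^{\Zb}$ acts on each coset $L + h$ in $L^*$, and Hecke's theta series is
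$$
\vartheta(\tau, L) := \sum_{h \in L^*/L} \ef_h \sum_{\substack{\lambda \in \Gamma_\varep \backslash (L + h) \\ Q(\lambda) > 0}} \sgn(\lambda) q^{Q(\lambda)}.
$$
Identify $L \otimes \Rb$ with $\Rb^2$ by $\lambda \mapsto (\lambda_1, \lambda_2) := |B|^{-1/2} (\lambda, \sgn(B) \lambda')$, so that $Q(\lambda) = \lambda_1 \lambda_2$. For $\lambda \neq 0$, put $r(\lambda) := |\lambda/\lambda'|$. Since $r(\varep \lambda) = \varep^2 r(\lambda)$, the set
$$
\Fc_h := \{ \lambda \in L + h : \lambda \neq 0, \; 1 \le r(\lambda) < \varep^2 \}
$$
contains exactly one element of each nonzero orbit. On $\Fc_h$ we have $\lambda_1^2 + \lambda_2^2 \le 2\varep^2 |Q(\lambda)|$, so
\begin{equation}
\label{eq:count}
\# \{ \lambda \in \Fc_h : |Q(\lambda)| \le x \} = O(x).
\end{equation}

For $t > 0$, let $z_t := -\frac{1}{\sqrt{2}} (t, t^{-1}) \in \Dc_{-L}$. With respect to the bilinear form of $-L$, we have $(z_t, z_1) < 0$ and
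$$
x_t(\lambda) := (\lambda, z_t) = \frac{\lambda_1 t^{-1} + \lambda_2 t}{\sqrt{2}}.
$$
Note that $x_t(\varep \lambda) = x_{t/\varep}(\lambda)$. For $\lambda \neq 0$ and $s := \log t - \frac{1}{2} \log r(\lambda)$, we can write
\begin{equation}
\label{eq:xt}
x_t(\lambda) = \sgn(\lambda) \sqrt{2 |Q(\lambda)|} \cdot
\begin{cases}
\cosh s, & Q(\lambda) > 0, \\
-\sinh s, & Q(\lambda) < 0.
\end{cases}
\end{equation}

\section{Construction of $\tTheta(\tau, L; t)$.}
\label{sec:tTheta}

In this section, we will complete $-R_{-L}(\tau; z_t)$ to a modular form by adding a $q$-series with coefficients in $\frac{1}{24} \Zb$.

\subsection{Two Niemeier lattices.}
Let $K_1$ and $K_2$ be the positive definite, even, unimodular lattices of rank $24$ with root systems $A_1^{24}$ and $A_2^{12}$ \cite[Chapter 16]{CS99}. They have $48$ and $72$ roots respectively. Their theta series $\theta_j(\tau) := \sum_{\nu \in K_j} q^{Q(\nu)}$ are modular forms of weight $12$ on $\SL_2(\Zb)$ with constant term $1$. The cusp forms of this weight are the multiples of $\Delta(\tau) := q \prod_{n \ge 1} (1 - q^n)^{24}$, so
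\begin{equation}
\label{eq:24}
\theta_2 - \theta_1 = 24 \Delta.
\end{equation}
Each $K_j$ contains four pairwise orthogonal roots. By the four square theorem, $Q$ takes every non-negative integer value on $K_j$.

\subsection{The construction.}
Choose $\mu \in L$ with $\mu > 0$ and $Q(\mu) > 0$, and choose $\nu_j \in K_j$ with $Q(\nu_j) = Q(\mu) - 1$. For $j = 1, 2$, set
$$
P_j := (-L) \oplus K_j, \qquad \alpha_j := (-\mu, \nu_j) \in P_j.
$$
The lattice $P_j$ has signature $(25, 1)$. Since $K_j$ is unimodular of rank divisible by $8$, we have $P_j^*/P_j = L^*/L$ and $\rho_{P_j} = \rho_{-L}$. View $z_t$ as a point of $\Dc_{P_j}$. In $P_j$ we have $Q(\alpha_j) = -1$ and $(\alpha_j, z_1) = -x_1(\mu) < 0$. So we can define
\begin{equation}
\label{eq:tTheta+}
\tTheta^+(\tau, L) := \frac{Z_{P_2}(\tau; z_1, \alpha_2/\sqrt{2}) - Z_{P_1}(\tau; z_1, \alpha_1/\sqrt{2})}{24 \Delta(\tau)}.
\end{equation}

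\begin{prop}
\label{prop:tTheta}
The function $\tTheta^+(\tau, L)$ is holomorphic on $\Hc$. It has an expansion $\sum_h \sum_{n > -1} a(n, h) q^n \ef_h$ with $a(n, h) = -a(n, -h) \in \frac{1}{24} \Zb$. For every $t > 0$, we have
\begin{equation}
\label{eq:tTheta}
\tTheta(\tau, L; t) := \tTheta^+(\tau, L) + Z_{-L}(\tau; z_t, z_1) - R_{-L}(\tau; z_t) \in \Ac_{1, \rho_{-L}}.
\end{equation}
\end{prop}

\begin{proof}
The function $1/\Delta$ is holomorphic on $\Hc$ and lies in $q^{-1} \Zb[[q]]$. With Lemma \ref{lemma:Zwegers} and the substitution $X \mapsto -X$, this gives the claims about $\tTheta^+$.

As $z_1$ is orthogonal to $K_j$, we have $R_{P_j}(\tau; z_1) = \theta_j(\tau) R_{-L}(\tau; z_1)$. Lemmas \ref{lemma:Zwegers} and \ref{lemma:root} now show that
$$
Z_{P_j}(\tau; z_1, \alpha_j/\sqrt{2}) - \theta_j(\tau) R_{-L}(\tau; z_1) \in \Ac_{13, \rho_{-L}}.
$$
Subtract the case $j = 1$ from the case $j = 2$ and divide by $24\Delta$. By \eqref{eq:24}, the result is $\tTheta^+(\tau, L) - R_{-L}(\tau; z_1) \in \Ac_{1, \rho_{-L}}$. Adding \eqref{eq:Zwegers} with $P = -L$, $z = z_t$ and $y = z_1$ gives \eqref{eq:tTheta}.
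\end{proof}

\section{The Theta Integral.}
\label{sec:integral}

In this section, we will prove the vector-valued form of the main result.

\begin{thm}
\label{thm:Main}
Let $L$ and $\varep$ be as in Section \ref{subsec:lattice}. Then
$$
\tvartheta(\tau, L) := \int_1^{\varep} \tTheta(\tau, L; t) \frac{dt}{t}
$$
is a harmonic Maass form in $H_{1, \rho_{-L}}$ with $\xi_1 \tvartheta(\tau, L) = \vartheta(\tau, L)$. Its holomorphic part is $\sum_h \sum_{n > -1} c_L^+(n, h) q^n \ef_h$, where
\begin{equation}
\label{eq:coeff}
c_L^+(n, h) - \sum_{\substack{\lambda \in \Gamma_\varep \backslash (L + h) \\ -Q(\lambda) = n > 0}} \sgn(\lambda) \log \left| \frac{\lambda}{\lambda'} \right| \in \frac{1}{24} \Zb \cdot \log \varep.
\end{equation}
\end{thm}

\begin{rmk}
Theorem 5.1 of \cite{CL20} concerns $(L, Q) = (M\af, \Nm/(AM))$, where $M \in \Nb$ and $\af$ is an ideal of index $A$ in an order of $F$. The unit there is the totally positive generator $\varep_L > 1$ of the discriminant kernel. This pair $(L, \varep_L)$ satisfies our hypotheses. So that theorem holds with $\kappa = 24$, which divides its bound $24 M^3 \phi(2M)$. We do not need $\af$ to be proper or $A$ to be prime to $M$.
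\end{rmk}

\subsection{Fourier expansion of $\tvartheta(\tau, L)$.}
For $\lambda \in \Fc_h$, put $m(\lambda) := 1$ if $r(\lambda) = 1$, and $m(\lambda) := 2$ otherwise.

\begin{prop}
\label{prop:FE}
For each $h \in L^*/L$, we have
\begin{align*}
\tvartheta_h(\tau, L) = \log \varep \cdot \tTheta^+_h(\tau, L)
&+ \sum_{\substack{\lambda \in \Fc_h \\ Q(\lambda) < 0}} \sgn(\lambda) \big( \log r(\lambda) - m(\lambda) \log \varep \big) q^{-Q(\lambda)} \\
&- \sum_{\substack{\lambda \in \Fc_h \\ Q(\lambda) > 0}} \sgn(\lambda) \Gamma(0, 4\pi Q(\lambda) v) q^{-Q(\lambda)}.
\end{align*}
\end{prop}

\begin{proof}
We integrate the three summands in \eqref{eq:tTheta}. The first does not depend on $t$. The other two can be integrated term by term, by the bounds in the proof of Lemma \ref{lemma:Zwegers} for the compact set $\{ z_t : 1 \le t \le \varep \}$. The vector $\lambda = 0$ contributes to neither.

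In $Z_{-L}(\tau; z_t, z_1)$, the vector $\lambda$ contributes $(\sgn x_t(\lambda) - \sgn x_1(\lambda)) q^{-Q(\lambda)}$. By \eqref{eq:xt}, this vanishes if $Q(\lambda) > 0$. If $Q(\lambda) < 0$, then $\sgn x_t(\lambda) = \sgn(\lambda) \sgn(r - t^2)$ with $r = r(\lambda)$, and
$$
\int_1^{\varep} \big( \sgn(r - t^2) - \sgn(r - 1) \big) \frac{dt}{t} =
\begin{cases}
-\log \varep, & r = 1, \\
\log r - 2 \log \varep, & 1 < r < \varep^2, \\
0, & \text{otherwise}.
\end{cases}
$$
This gives the first sum.

Since $x_t(\varep \lambda) = x_{t/\varep}(\lambda)$, the $h$-component of $\int_1^\varep R_{-L}(\tau; z_t) \frac{dt}{t}$ unfolds to
$$
\sum_{\lambda \in \Fc_h} q^{-Q(\lambda)} \int_0^\infty \sgn (x_t(\lambda)) \erfc \big( \sqrt{2\pi v} \, |x_t(\lambda)| \big) \frac{dt}{t}.
$$
Pass to the variable $s$ in \eqref{eq:xt}. If $Q(\lambda) < 0$, the integrand is odd in $s$ and the integral is zero. If $Q(\lambda) > 0$, the integral is $\sgn(\lambda) I(4\pi Q(\lambda) v)$, where $I(y) := \int_{\Rb} \erfc(\sqrt{y} \cosh s) ds$. We have $I(y) \to 0$ as $y \to \infty$, and
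$$
I'(y) = -\frac{e^{-y}}{\sqrt{\pi y}} \int_{\Rb} e^{-y \sinh^2 s} \cosh s \, ds = -\frac{e^{-y}}{y}.
$$
Hence $I(y) = \Gamma(0, y)$, which gives the second sum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}.}
Proposition \ref{prop:tTheta} shows that $\tvartheta(\tau, L) \in \Ac_{1, \rho_{-L}}$. By \eqref{eq:count} and the bound $\Gamma(0, y) \le e^{-y}/y$, the two sums in Proposition \ref{prop:FE} decay as $v \to \infty$ and can be differentiated termwise. So $\tvartheta(\tau, L)$ is smooth and $O(e^{2\pi v})$ at the cusp, and \eqref{eq:xi} gives $\xi_1 \tvartheta(\tau, L) = \vartheta(\tau, L)$. This image is holomorphic and vanishes at the cusp. Therefore $\tvartheta(\tau, L) \in H_{1, \rho_{-L}}$.

Reading off the holomorphic part from Proposition \ref{prop:FE}, we find
\begin{equation}
\label{eq:exact}
c_L^+(n, h) = \sum_{\substack{\lambda \in \Fc_h \\ -Q(\lambda) = n > 0}} \sgn(\lambda) \log r(\lambda) + b(n, h) \log \varep,
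\end{equation}
where $b(n, h) := a(n, h) - \sum \sgn(\lambda) m(\lambda)$, summed over the same $\lambda$. By Proposition \ref{prop:tTheta} and $\Fc_{-h} = -\Fc_h$, we have
\begin{equation}
\label{eq:b}
b(n, h) = -b(n, -h) \in \tfrac{1}{24} \Zb.
\end{equation}
A different choice of orbit representatives changes the sum in \eqref{eq:exact} by an element of $2\Zb \cdot \log \varep$. This proves \eqref{eq:coeff}. \qed

\section{Scalar-Valued Result and an Example.}

In this section, we will obtain $\tf_\varphi$ as a linear combination of components of the forms in Theorem \ref{thm:Main}. As in the introduction, $D$ is the discriminant of $F$. We write $\chi_D := \left( \frac{D}{\cdot} \right)$ and $N := DM$.

\subsection{The action of $\Gamma_0(N)$.}
We use the following standard facts about an even lattice $L$ of signature $(1, 1)$ with $N Q(L^*) \subset \Zb$. See \cite[\textsection 2 and Lemma 2.1]{BS10} and \cite[Lemma 4.6]{McGraw03}. The representation $\rho_L$ factors through $\SL_2(\Zb/N\Zb)$, and for $d$ prime to $N$,
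\begin{equation}
\label{eq:diag}
\rho_L \smat{d^{-1}}{0}{0}{d} \ef_h = \frac{g_d}{g_1} \ef_{dh}, \qquad g_d := \sum_{\beta \in L^*/L} \ebf(d Q(\beta)).
\end{equation}
Moreover $g_1 = \sqrt{|L^*/L|}$ by Milgram's formula.

\begin{lemma}
\label{lemma:level}
Let $\bfrak$ be a fractional ideal of $\Oc_F$ and $(L, Q) = (\bfrak, \pm M \Nm/\Nm(\bfrak))$. Then $L^* = (M\sqrt{D})^{-1} \bfrak$. If $h \in L^*/L$ satisfies $Q(h) \in \Zb$, then
$$
\rho_L(\gamma) \ef_h = \chi_D(d) \ef_{dh} \quad \text{for all } \gamma = \smat{a}{b}{c}{d} \in \Gamma_0(N).
$$
\end{lemma}

\begin{proof}
The formula for $L^*$ holds because the different of $F$ is $(\sqrt{D})$. It gives $N Q(L^*) \subset \Zb$ and $g_1 = M\sqrt{D}$. The automorphism $\ebf(1/N) \mapsto \ebf(d/N)$ of $\Qb(\ebf(1/N))$ sends $g_1$ to $g_d$ and $\sqrt{D}$ to $\chi_D(d) \sqrt{D}$. Thus $g_d/g_1 = \chi_D(d)$. Now $\gamma \equiv \smat{d^{-1}}{0}{0}{d} T^{bd} \bmod N$ and $T$ fixes $\ef_h$, so the claim follows from \eqref{eq:diag}.
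\end{proof}

\subsection{Ray class group character.}
On principal ideals prime to $\mf$, the character $\varphi$ has the form
$$
\varphi(\lambda) := \varphi((\lambda)) = \varphif(\lambda) \sgn(\lambda),
$$
where $\varphif$ is a character of $(\Oc_F/\mf)^\times$ with $\varphif(-1) = -1$. We extend $\varphi$ and $\varphif$ by zero. The character of $f_\varphi$ is $\chi(d) = \chi_D(d) \varphif(d)$.

\begin{thm}
\label{thm:Main_sc}
In each class of the class group $\Cl_F$, fix a fractional ideal $\af$ prime to $\mf$. There is a harmonic Maass form $\tf_\varphi \in H_{1, \overline{\chi}}(\Gamma_0(N))$ with $\xi_1 \tf_\varphi = f_\varphi$, whose holomorphic part $\sum_n c^+_\varphi(n) q^n$ satisfies
\begin{equation}
\label{eq:c+}
c^+_\varphi(n) - \sum_{[\af] \in \Cl_F} \varphi(\af) \sum_{\substack{(\lambda) \subset \af \\ \Nm((\lambda) \af^{-1}) = n}} \overline{\varphi}(\lambda) \log \left| \frac{\lambda}{\lambda'} \right| \in \frac{1}{24} \Zb[\varphi] \cdot \log \varep_F
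\end{equation}
for all $n \in \Zb$ and any choice of generators $\lambda$ of the nonzero ideals $(\lambda)$.
\end{thm}

\begin{proof}
Choose an even $\ell \ge 2$ such that $\varep := \varep_F^\ell \equiv 1 \bmod M\sqrt{D}$. For a representative $\af$, consider the lattices $L_\pm := (\af \mf, \pm \Nm/\Nm(\af))$. They are those of Lemma \ref{lemma:level} with $\bfrak = \af\mf$. Hence $(\varep - 1) L_\pm^* \subset L_\pm$ and Theorem \ref{thm:Main} applies. Since $M \in \mf$, we also have $\af \subset L_\pm^*$, and $Q$ is integral on $\af$. We view $\varphif$ as a function on $\af/\af\mf \cong \Oc_F/\mf$ and define
$$
\tf_{\varphi, \af}(\tau) := \frac{1}{2\ell} \sum_{h \in \af/\af\mf} \overline{\varphif}(h) \big( \tvartheta_h(\tau, L_+) + \tvartheta_h(\tau, L_-) \big), \qquad
\tf_\varphi := \sum_{[\af] \in \Cl_F} \varphi(\af) \tf_{\varphi, \af}.
$$

For $\gamma = \smat{a}{b}{c}{d} \in \Gamma_0(N)$ and $h \in \af/\af\mf$, Lemma \ref{lemma:level} applied to $-L_\pm = L_\mp$ gives
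$$
\tvartheta_{dh}(\gamma \tau, L_\pm) = \chi_D(d) (c\tau + d) \tvartheta_h(\tau, L_\pm).
$$
So $\tf_{\varphi, \af}$ transforms with weight $1$ and character $\overline{\chi}$. Its translates under $\SL_2(\Zb)$ are linear combinations of components of $\tvartheta(\tau, L_\pm)$, so the conditions at all cusps hold. Thus $\tf_{\varphi, \af} \in H_{1, \overline{\chi}}(\Gamma_0(N))$.

The generators of a nonzero principal ideal form $[\Oc_F^\times : \Gamma_\varep] = 2\ell$ orbits under $\Gamma_\varep$. As $\xi_1$ is antilinear, we get
$$
\xi_1 \tf_{\varphi, \af} = \frac{1}{2\ell} \sum_{\substack{\lambda \in \Gamma_\varep \backslash \af \\ \lambda \neq 0}} \varphif(\lambda) \sgn(\lambda) q^{|\Nm(\lambda)|/\Nm(\af)} = \sum_{(\lambda) \subset \af} \varphi(\lambda) q^{\Nm((\lambda) \af^{-1})}.
$$
The ideals $(\lambda) \af^{-1}$ run through the integral ideals in the class of $\af^{-1}$. Multiplying by $\overline{\varphi}(\af)$ and summing over the classes gives $\xi_1 \tf_\varphi = f_\varphi$.

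It remains to insert \eqref{eq:exact} into the definition of $\tf_{\varphi, \af}$. Both $\varphif(h)$ and $b(n, h)$ are odd in $h$, so the nonzero terms involving $b$ come in equal pairs. By \eqref{eq:b}, their total lies in
$$
\frac{1}{2\ell} \cdot \frac{2}{24} \Zb[\varphi] \cdot \log \varep = \frac{1}{24} \Zb[\varphi] \cdot \log \varep_F.
$$
For the other terms, note that each nonzero principal ideal has a generator $\lambda$ with $1 \le r(\lambda) < \varep_F^2$. Its generators with $1 \le r < \varep^2$ are then $\pm \varep_F^j \lambda$ for $0 \le j < \ell$. Together they contribute
$$
\frac{\overline{\varphi}(\lambda)}{\ell} \sum_{j = 0}^{\ell - 1} \big( \log r(\lambda) + 2j \log \varep_F \big) = \overline{\varphi}(\lambda) \big( \log r(\lambda) + (\ell - 1) \log \varep_F \big).
$$
Changing the generator changes $\log r(\lambda)$ by an element of $2\Zb \cdot \log \varep_F$. This proves \eqref{eq:c+}.
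\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $\af = \Oc_F$, and let $\Sigma$ be the sum in \eqref{eq:c+} for a system of generators $\lambda$ of the ideals of norm $n$. The conjugates $\lambda'$ form another such system, with sum $\Sigma^c = -\sum \overline{\varphi}(\lambda') \log |\lambda/\lambda'|$. Hence $\Sigma - \Sigma^c \in 2\Zb[\varphi] \cdot \log \varep_F$. The quantity subtracted in \eqref{eq:intro} is $\frac{1}{2}(\Sigma + \Sigma^c)$, which is congruent to $\Sigma$ modulo $\Zb[\varphi] \cdot \log \varep_F$.
\end{proof}

\subsection{An example.}
Let $F = \Qb(\sqrt{3})$, $(L, Q) = (2\sqrt{3} \Oc_F, \Nm/12)$ and $\varep = \varep_F^2 = 7 + 4\sqrt{3}$. Then $L^* = \Oc_F$, and by \cite{Hecke26},
$$
\vartheta(\tau, L) = \eta^2(\tau) \big( \ef_1 + \ef_{2 + \sqrt{3}} - \ef_{-1} - \ef_{-2 - \sqrt{3}} \big).
$$
We compute the principal part of $\tvartheta_h(\tau, L)$ for $h = 1$ and $h = 2 + \sqrt{3}$. Take $\mu = 6 + 2\sqrt{3}$, so that $Q(\mu) = 2$ and $\nu_j$ is a root of $K_j$. Replacing $z_1$ by $z_t$ in \eqref{eq:tTheta+} adds $Z_{-L}(\tau; z_t, z_1)$, which has no principal part. So we may use the $z_t$ proportional to $-\mu$. For $\lambda = x + y\sqrt{3} \in L + h$, the integer $k := x - y$ is odd, and $(\lambda, \nu) \in P_j^*$ contributes
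$$
\big( \sgn(k) - \sgn(k + (\nu, \nu_j)) \big) \, q^{Q(\nu) - k^2/8 + (x - 3y)^2/24}
$$
to $Z_{P_j}$. A nonzero term has $4 Q(\nu) \ge (\nu, \nu_j)^2 \ge k^2$. Its exponent is therefore less than $1$ only if $\nu$ is a root and $|k| = |x - 3y| = 1$, which forces $\lambda = h$ and $k = 1$. The root $-\nu_j$ contributes $2$, and each root with $(\nu, \nu_j) = -1$ contributes $1$. There are no roots of the latter kind in $K_1$ and two in $K_2$. Hence
$$
c_L^+(-\tfrac{1}{12}, h) = \tfrac{4 - 2}{24} \log \varep = \tfrac{1}{6} \log \varep_F.
$$
The preimage $\frac{1}{2}(\tvartheta_1 + \tvartheta_{2 + \sqrt{3}})$ of $\eta^2$ thus has the same principal part as the one found by computer in \cite[\textsection 6.3]{CL20}.

This example also limits any further improvement of Theorem \ref{thm:Main}. Let $f \in H_{1, \rho_{-L}}$ be any preimage of $\vartheta(\tau, L)$, with holomorphic part $f^+$. Then $\sum_h (f_h - \tvartheta_h) \vartheta_h$ is weakly holomorphic of weight $2$ on $\SL_2(\Zb)$, so its constant term vanishes. It follows that $\sum_h f_h^+ \vartheta_h$ has constant term $\frac{1}{3} \log \varep$. If $f$ satisfies \eqref{eq:coeff} with $\kappa$ in place of $24$, this constant lies in $\frac{2}{\kappa} \Zb \cdot \log \varep$, because $h$ and $-h$ contribute equally. So every denominator valid for all $L$ is a multiple of $6$. We do not claim that $24$ is the smallest one.

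\begin{thebibliography}{99}

\bibitem{Borcherds98}
R.~E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{BF04}
J.~H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{BS10}
J.~H. Bruinier and O. Stein, \emph{The Weil representation and Hecke operators for vector valued modular forms}, Math. Z. \textbf{264} (2010), 249--270; arXiv:0704.1868.

\bibitem{CL20}
P. Charollois and Y. Li, \emph{Harmonic Maass forms associated to real quadratic fields}, J. Eur. Math. Soc. \textbf{22} (2020), 1115--1148; arXiv:1612.03351.

\bibitem{CS99}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, New York, 1999.

\bibitem{DS74}
P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

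\bibitem{DL15}
W. Duke and Y. Li, \emph{Harmonic Maass forms of weight 1}, Duke Math. J. \textbf{164} (2015), 39--113.

\bibitem{Ehlen17}
S. Ehlen, \emph{CM values of regularized theta lifts and harmonic weak Maa{\ss} forms of weight 1}, Duke Math. J. \textbf{166} (2017), 2447--2519.

\bibitem{FK17}
J. Funke and S.~S. Kudla, \emph{Mock modular forms and geometric theta functions for indefinite quadratic forms}, J. Phys. A \textbf{50} (2017), 404001.

\bibitem{Hecke26}
E. Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen}, Math. Ann. \textbf{97} (1926), 210--242.

\bibitem{KRY99}
S.~S. Kudla, M. Rapoport, and T. Yang, \emph{On the derivative of an Eisenstein series of weight one}, Internat. Math. Res. Notices (1999), no.~7, 347--385.

\bibitem{Li16}
Y. Li, \emph{Real-dihedral harmonic Maass forms and CM-values of Hilbert modular functions}, Compos. Math. \textbf{152} (2016), 1159--1197.

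\bibitem{LR23}
Y. Li and C. Roehrig, \emph{Mock Maass forms revisited}, arXiv:2304.10797.

\bibitem{LS22}
Y. Li and M. Schwagenscheidt, \emph{Mock modular forms with integral Fourier coefficients}, Adv. Math. \textbf{399} (2022), 108264; arXiv:2101.05583.

\bibitem{McGraw03}
W.~J. McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. \textbf{326} (2003), 105--122.

\bibitem{Viazovska19}
M. Viazovska, \emph{Petersson inner products of weight-one modular forms}, J. Reine Angew. Math. \textbf{749} (2019), 133--159.

\bibitem{Zwegers02}
S.~P. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
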